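\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bbm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\la{\lambda}
\def\La{\Lambda}
\def\ep{\varepsilon}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\M{{\mathcal M}}
\def\HH{{\mathcal H}}
\def\one{\mathbbm{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Down}{Down}

\begin{document}

\title{The Height of Local Maxima of Gaussian Random Fields\\ under Minimal Smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}
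\maketitle

\begin{abstract}
Let $f$ be a Gaussian random field on $\R^N$. We study the limiting law of $f(t_0)$ given that $f$ has a local maximum in a window shrinking to $t_0$. We show that the formula of Cheng and Schwartzman (2015) for this law holds as soon as $f$ is $C^2$ in mean square, $\nabla f(t_0)$ is non-degenerate and the denominator of the formula is not zero. The sample paths need not be $C^2$. For stationary fields a finite fourth spectral moment therefore suffices, and we prove that when $N\ge2$ no weaker moment condition guarantees that the limit exists. We then consider fields with an infinite fourth moment, for which the formula has no meaning. The limit is shown to be standard normal for every such continuous stationary process on the line, and in all dimensions for H\"older continuous isotropic fields whose spectral measure dominates some power law. This determines the height distribution on the whole Mat\'ern scale.
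\end{abstract}

\section{Introduction}
When the peaks of a noisy image are tested for significance, the null distribution is that of the height of a local maximum of the noise. Let $\{f(t):t\in T\}$, $T\subset\R^N$, be a Gaussian random field with continuous paths, and let $t_0$ be an interior point of $T$. Fix a bounded open convex set $W$ containing the origin, and put
\[
U_\ep=t_0+\ep W,\qquad \M_\ep=\{f\text{ has a local maximum in }U_\ep\}.
\]
Here $t$ is a local maximum if $f\le f(t)$ in some neighborhood of $t$. The \emph{height distribution} of a local maximum at $t_0$ is
\begin{equation}\label{Eq:def}
F_{t_0}(u)=\lim_{\ep\to0}\P\{f(t_0)>u\mid\M_\ep\},
\end{equation}
provided that the limit exists. Conditioning on a window goes back to Kac and Slepian (1959), and was developed for smooth stationary processes and fields by Cram\'er and Leadbetter (1967) and Lindgren (1972). Cheng and Schwartzman (2015, Theorem 2.1), taking $W$ to be a cube, removed stationarity and proved that
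\begin{equation}\label{Eq:formula}
F_{t_0}(u)=\frac{\E\{D(\nabla^2f(t_0))\one_{\{f(t_0)>u\}}\mid\nabla f(t_0)=0\}}{\E\{D(\nabla^2f(t_0))\mid\nabla f(t_0)=0\}},
\end{equation}
where $D(H)=|\det H|$ if the symmetric matrix $H$ is negative definite and $D(H)=0$ otherwise. They assumed that the paths are $C^2$ with second derivatives that are H\"older continuous in mean square, and that the values, gradients and Hessians of $f$ at any two distinct points are jointly non-degenerate.

Much of the later work evaluates the right side of \eqref{Eq:formula}, for instance for isotropic fields [Cheng and Schwartzman (2018)], smooth Mat\'ern fields [Cheng (2024)], non-stationary processes [Zhao et al.\ (2025)] and general fields on surfaces [Cheng, Yu and Cao (2026)]. The limit \eqref{Eq:def} was extended to cluster functionals by Cheng, He and Shi (2026) under the original hypotheses, and the preprint arXiv:2612.08914 needs the two-point condition only near $t_0$. For expected numbers of critical points, Armentano et al.\ (2025) require only $C^2$ paths and a non-degenerate gradient. All of these results assume $C^2$ paths. Closest to our results on rough fields is the work of Cheng and Ginos (2026), who treat a stationary process on a one-dimensional grid and condition on a site exceeding its two neighbors. As the mesh tends to zero, they find the classical law if the fourth spectral moment is finite and the normal law otherwise. Their event involves three Gaussian variables, whereas $\M_\ep$ involves the path at every scale below $\ep$.

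Our first contribution is to prove \eqref{Eq:formula} assuming only that $f$ is $C^2$ in mean square near $t_0$, that $\nabla f(t_0)$ is non-degenerate, and that the denominator is positive. The last condition is automatic for fields of constant variance. We do not count critical points. Instead we measure the set of slopes by which the field can be tilted so as to have a local maximum in the window. This idea comes from the Alexandrov--Bakelman--Pucci estimate, and it is related to the use of the area formula by Brillinger (1972) and Z\"ahle (1984).

For a stationary field with spectral measure $\mu$, it follows that \eqref{Eq:def} exists whenever $\int|\la|^4d\mu<\infty$. Our second contribution is to show that this is the optimal moment condition. For $N\ge2$ and any function $\psi$ increasing to infinity, we construct a stationary field with $\int|\la|^4\psi(|\la|)^{-1}d\mu<\infty$ for which \eqref{Eq:def} exists at no level $u$. In particular, the dichotomy found on the grid fails for general stationary fields in the plane.

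Our third contribution is to prove that dichotomy in the continuum for the models in common use. On the line it holds for every continuous stationary process. In higher dimensions it holds for H\"older continuous isotropic fields whose spectral measure is bounded below by some power of the frequency. The proof includes a two-sided estimate of $\P(\M_\ep)$ that holds for all H\"older continuous isotropic fields. We have not been able to remove these two hypotheses from the dichotomy; see Remark \ref{Rem:open}.

Section \ref{Sec:smooth} states the results for mean-square smooth fields and the optimality theorem. Section \ref{Sec:rough} deals with rough stationary fields. The proofs of the theorems, together with the auxiliary results they need, are collected in Section \ref{Sec:proofs}.

\section{Mean-Square Smooth Gaussian Random Fields}\label{Sec:smooth}
\subsection{Height Distribution and Overshoot Distribution}
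In this subsection $f$ need not be centered or stationary, and derivatives are taken in mean square. We use two conditions.
\begin{itemize}
\item[({\bf A}1).] The map $t\mapsto f(t)\in L^2(\Omega)$ is of class $C^2$ in a neighborhood of $t_0$.
\item[({\bf A}2).] The Gaussian vector $\nabla f(t_0)$ is non-degenerate.
\end{itemize}
Condition ({\bf A}1) implies that $f$ has a continuous version near $t_0$, with which we work. It does not imply that the paths are $C^2$. Let $p$ be the density of $\nabla f(t_0)$, and let
\begin{equation}\label{Eq:residual}
g(t)=f(t)-\Cov(f(t),\nabla f(t_0))\La^{-1}\nabla f(t_0),\qquad \La=\Cov(\nabla f(t_0)).
\end{equation}
The field $g$ is independent of $\nabla f(t_0)$, and its law is that of $f$ given $\nabla f(t_0)=0$.

\begin{theorem}\label{Thm:main}
Let $f$ satisfy $({\bf A}1)$ and $({\bf A}2)$. Then, as $\ep\to0$,
\begin{equation}\label{Eq:L1}
\frac{\P\{\M_\ep\mid g\}}{\Vol(U_\ep)}\longrightarrow p(0)D(\nabla^2g(t_0))\qquad\text{in }L^1(\Omega).
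\end{equation}
If $\E D(\nabla^2g(t_0))>0$, then \eqref{Eq:formula} holds for every $u$ that is not an atom of the Gaussian variable $g(t_0)$. If $\Var f(t)$ is constant near $t_0$, then $\E D(\nabla^2g(t_0))>0$ and \eqref{Eq:formula} holds for every $u\in\R$.
\end{theorem}

By \eqref{Eq:L1}, the conditional law of the entire field $g$ given $\M_\ep$ converges in total variation, and the limit does not depend on $W$. The proof also shows that, almost surely, every critical point near $t_0$ has an invertible Hessian. Thus it makes no difference whether local maxima are required to be non-degenerate.

\begin{remark}
Condition ({\bf A}2) cannot be dropped. For $f(t)=Z(1-|t|^2)$ with $Z$ standard normal and $t_0=0$, the limit \eqref{Eq:def} is the tail of $|Z|$, while the right side of \eqref{Eq:formula} is the tail of the $\chi_{N+1}$ distribution.
\end{remark}

The other general results of Cheng and Schwartzman (2015) now hold under the same two conditions. Write $\bar F_{t_0}(u,v)=\lim_{\ep\to0}\P\{f(t_0)>u+v\mid\M_\ep,\,f(t_0)>v\}$ for the overshoot distribution, and $\phi$, $\Phi$ for the standard normal density and distribution function.

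\begin{corollary}\label{Cor:overshoot}
Let $f$ be centered with unit variance and satisfy $({\bf A}1)$ and $({\bf A}2)$. Then $\bar F_{t_0}(u,v)=F_{t_0}(u+v)/F_{t_0}(v)$ for $u>0$ and $v\in\R$. Put $P(x)=\E\{\det\nabla^2f(t_0)\mid f(t_0)=x,\nabla f(t_0)=0\}$. There is $\alpha>0$ such that, for fixed $u$ and $v\to\infty$,
\[
\bar F_{t_0}(u,v)=\frac{\int_{u+v}^\infty\phi(x)P(x)dx}{\int_v^\infty\phi(x)P(x)dx}\,(1+o(e^{-\alpha v^2}))
=\frac{(u+v)^{N-1}\phi(u+v)}{v^{N-1}\phi(v)}\,(1+O(v^{-2})).
\]
\end{corollary}
\begin{proof}
Given $f(t_0)=x$ and $\nabla f(t_0)=0$, the Hessian is $H'-x\La$, where $H'$ is a centered Gaussian matrix whose law does not depend on $x$. Hence $F_{t_0}(v)>0$, and the first claim follows. For $x>0$ we have $D(H'-x\La)=\det(x\La-H')$ outside an event of probability $O(e^{-cx^2})$. Also $\E\det(x\La-H')=x^N\det\La\,(1+O(x^{-2}))$, because $H'$ is centered. Substitute these estimates in \eqref{Eq:formula}.
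\end{proof}

\begin{corollary}
Theorem \ref{Thm:main} and Corollary \ref{Cor:overshoot} hold on a Riemannian manifold, with $U_\ep$ the geodesic ball of radius $\ep$ about $t_0$ and with derivatives taken in an orthonormal frame.
\end{corollary}
\begin{proof}
Take a chart in which the metric at $t_0$ is Euclidean. For each $\delta>0$ and small $\ep$, the geodesic ball lies between the Euclidean balls of radii $(1\pm\delta)\ep$, and $\M_\ep$ increases with the window. At a critical point the coordinate Hessian is the Riemannian one. Apply Theorem \ref{Thm:main} to both balls and let $\delta\to0$.
\end{proof}

\subsection{Stationary Fields and Optimality of the Fourth Moment}
From now on a \emph{stationary field} is a centered stationary Gaussian field on $\R^N$ with continuous paths. Its spectral measure is denoted by $\mu$, its moments by $m_k=\int|\la|^k\mu(d\la)$, and we write $F=F_0$. Condition ({\bf A}1) is then equivalent to $m_4<\infty$.

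\begin{corollary}\label{Cor:stationary}
If $f$ is a non-constant stationary field with $m_4<\infty$, then $F(u)$ exists for every $u$. It is given by \eqref{Eq:formula}, applied to the restriction of $f$ to the linear span $V$ of the support of $\mu$.
\end{corollary}
\begin{proof}
The field is constant along $V^\perp$, and its restriction to $V$ satisfies ({\bf A}1) and ({\bf A}2). Apply Theorem \ref{Thm:main} with the projection of $W$ on $V$ as the window.
\end{proof}

No weaker moment condition is sufficient.

\begin{theorem}\label{Thm:counter}
Let $N\ge2$, let $W=(-1/2,1/2)^N$, and let $\psi:[0,\infty)\to[1,\infty)$ increase to infinity. There is a unit-variance stationary field with $C^1$ paths, satisfying $({\bf A}2)$ and
\[
\int\frac{|\la|^4}{\psi(|\la|)}\,\mu(d\la)<\infty,
\]
such that the limit \eqref{Eq:def} exists for no $u\in\R$.
\end{theorem}

\section{Rough Stationary Gaussian Random Fields}\label{Sec:rough}
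When $m_4=\infty$ the Hessian does not exist, and \eqref{Eq:formula} has no meaning. The limit \eqref{Eq:def} can nevertheless be studied. In dimension one the answer is complete.

\begin{theorem}\label{Thm:line}
Let $N=1$ and let $f$ be a unit-variance stationary process with $m_4=\infty$. Then $F(u)=1-\Phi(u)$ for every $u\in\R$.
\end{theorem}

Together with Corollary \ref{Cor:stationary}, this shows that \eqref{Eq:def} exists for every continuous stationary process. For $N\ge2$, Theorem \ref{Thm:counter} shows that some hypothesis is needed. We use the following one.
\begin{itemize}
\item[({\bf A}3).] $m_{2a}<\infty$ for some $a\in(0,1)$, and there are $c,\gamma,K_0>0$ such that $\mu(d\la)\ge c|\la|^{-\gamma}d\la$ on $\{|\la|>K_0\}$.
\end{itemize}
The first part is equivalent to H\"older continuity of some order. In the second part $\gamma$ may be arbitrarily large, and $\mu$ need not have a density.

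\begin{theorem}\label{Thm:rough}
Let $N\ge2$ and let $f$ be a unit-variance stationary field satisfying $({\bf A}3)$, with $m_4=\infty$. Suppose that $f$ is isotropic, or that $\gamma<N+4$. Then the law of $f(0)$ given $\M_\ep$ converges in total variation to the standard normal law.
\end{theorem}

\begin{corollary}\label{Cor:dichotomy}
Let $f$ be a unit-variance isotropic stationary field satisfying $({\bf A}3)$. Then $F$ exists and does not depend on $W$. It is given by \eqref{Eq:formula} if $m_4<\infty$, and it equals $1-\Phi$ if $m_4=\infty$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{Thm:main}, \ref{Thm:line} and \ref{Thm:rough}.
\end{proof}

\begin{example}
The Mat\'ern field of smoothness $\nu>0$ has spectral density proportional to $(1+|\la|^2)^{-\nu-N/2}$. It satisfies ({\bf A}3), and $m_4<\infty$ exactly when $\nu>2$. For $\nu>2$ the height distribution is the isotropic law of Cheng and Schwartzman (2015) with parameter $\kappa^2=(\nu-2)/(\nu-1)$; see Cheng (2024). For $0<\nu\le2$, including the critical value $\nu=2$, it is standard normal in every dimension.
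\end{example}

\begin{remark}\label{Rem:open}
We expect Corollary \ref{Cor:dichotomy} to hold for all continuous isotropic fields, but we have proved this only for $N=1$. For $N\ge2$, the lower bound in ({\bf A}3) is used only in Lemma \ref{Lem:germ}, and the moment condition only in Lemmas \ref{Lem:key} and \ref{Lem:UI}. Isotropic fields with a lacunary spectrum are a typical case left open.
\end{remark}

\section{Proofs and Auxiliary Results}\label{Sec:proofs}
We take $t_0=0$ and write $B(t,r)$ for open balls. Dilating $W$ only rescales $\ep$, so except in the proof of Theorem \ref{Thm:counter} we assume that $B(0,1)\subset W\subset B(0,r_0)$. The letters $c,C$ denote positive constants that may change from line to line. The event $\M_\ep$ is measurable, being the union of the events $\{\max_{B'}f=\max_Bf\}$ over closed rational balls with $B'\subset{\rm int}\,B$ and $B\subset U_\ep$.

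We use the following standard facts [cf.\ Bogachev (1998) and Adler and Taylor (2007)].
\begin{itemize}
\item \emph{Cameron--Martin formula.} For a centered Gaussian variable $Y$, let $\mathcal E(Y)=\exp(Y-\frac12\Var Y)$ and $d\Q_Y=\mathcal E(Y)d\P$. A family $(Z_i)$, jointly Gaussian with $Y$, has under $\Q_Y$ the law that $(Z_i+\Cov(Z_i,Y))$ has under $\P$.
\item All moments of a finite measurable seminorm of a centered Gaussian field are comparable. Expected suprema are bounded by Dudley's entropy integral.
\item \emph{Khatri--\v{S}id\'ak inequality.} Under a centered Gaussian measure, a symmetric convex set and a symmetric slab are nonnegatively correlated.
\end{itemize}

Let $\xi$ be a non-degenerate Gaussian vector with density $p$, jointly Gaussian with $f$. Put $h(t)=\Cov(\xi)^{-1}\Cov(\xi,f(t))$ and $g=f-\ip{\xi}{h}$. Since $g$ and $\xi$ are independent,
\begin{equation}\label{Eq:slopes}
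\P\{\M_\ep\mid g\}=\int_{S_\ep}p(y)\,dy,\qquad S_\ep=\{y:\ g+\ip{y}{h}\text{ has a local maximum in }U_\ep\}.
\end{equation}
The choice $\xi=\nabla f(0)$ gives the field \eqref{Eq:residual}.

\subsection{Proofs for Section \ref{Sec:smooth}}
\begin{proof}[Proof of Theorem \ref{Thm:main}]
Take $\xi=\nabla f(0)$ in \eqref{Eq:slopes}. Then $h$ is $C^2$, and the matrix $A(t)=(\partial_ih_j(t))$ satisfies $A(0)=I_N$. We work on a small ball $B$ about $0$ on whose closure $A$ is invertible.

Let $G(t)$ be a jointly measurable version of the mean-square Hessian of $g$, and let $H=G(0)$. Fix $q>N$. The $q$th moments of $g$ and of its first two mean-square derivatives are bounded on $B$. Integrating by parts against a countable dense family of test functions, we see that almost surely $g\in W^{2,q}(B)$, with weak Hessian $G$. By Morrey's inequality $g$ is $C^1$. Its gradient is a version of the mean-square gradient, so $\nabla g(0)=0$.

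\emph{Upper bound.} The map $\Xi(t)=-A(t)^{-1}\nabla g(t)$ is continuous and belongs to $W^{1,q}(B)$. Since $q>N$, it is differentiable almost everywhere [Evans and Gariepy (1992, Section 6.2)], and
\begin{equation}\label{Eq:area}
\Vol(\Xi(E))\le\int_E|\det\Xi'(t)|\,dt\qquad\text{for every measurable }E\subset B
\end{equation}
[Marcus and Mizel (1973)]. In particular $\Xi$ maps null sets to null sets. A point $t$ is critical for $g+\ip{y}{h}$ if and only if $y=\Xi(t)$. For almost every $t$, this function then has at $t$ the pointwise Hessian
\[
M(t)=G(t)+\sum_j\Xi_j(t)\nabla^2h_j(t),\qquad\text{and}\qquad\Xi'(t)=-A(t)^{-1}M(t).
\]
At a local maximum this Hessian is negative semidefinite. Hence \eqref{Eq:area} gives
\[
\frac{\Vol(S_\ep)}{\Vol(U_\ep)}\le V_\ep:=\frac1{\Vol(U_\ep)}\int_{U_\ep}\frac{D(M(t))}{|\det A(t)|}\,dt.
\]
The function $D$ is the product of the negative parts of the eigenvalues, so it is continuous and of polynomial growth. By ({\bf A}1), the Gaussian matrix $M(t)$ tends to $H$ in every $L^r(\Omega)$ as $t\to0$. Therefore $V_\ep\to D(H)$ in $L^1(\Omega)$. Applying \eqref{Eq:area} to the set where $\Xi'$ is singular or undefined also proves the assertion on non-degeneracy made after the theorem.

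\emph{Lower bound.} The function $s\mapsto\ep^{-2}(g(\ep s)-g(0))-\frac12\ip{s}{Hs}$ vanishes at $0$ together with its gradient. Its Hessian $G(\ep s)-H$ tends to zero in $L^q(\Omega\times B(0,r_0))$. By Morrey's inequality, every sequence $\ep\to0$ has a subsequence along which this function tends to zero uniformly on $W$, almost surely. Along that subsequence, for every $z\in\R^N$ and uniformly in $s\in W$,
\[
\ep^{-2}\big[g(\ep s)-g(0)+\ip{\ep z}{h(\ep s)-h(0)}\big]\longrightarrow\tfrac12\ip{s}{Hs}+\ip{z}{s}.
\]
If $H$ is negative definite and $z\in-HW$, the limit has a strict maximum in $W$, so $\ep z\in S_\ep$ eventually. Fatou's lemma gives $\liminf\Vol(S_\ep)/\Vol(U_\ep)\ge D(H)$.

The two bounds show that $\Vol(S_\ep)/\Vol(U_\ep)\to D(H)$ in probability. The convergence holds in $L^1$ because $V_\ep$ is uniformly integrable. Moreover $S_\ep\subset\Xi(U_\ep)$, and this set shrinks to $\Xi(0)=0$. Since $p$ is bounded and continuous, \eqref{Eq:L1} follows from \eqref{Eq:slopes}. For the same reasons, if $\varphi$ is bounded and continuous, then
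\[
\frac{\E\{\varphi(f(0))\one_{\M_\ep}\}}{\Vol(U_\ep)}
=\frac{1}{\Vol(U_\ep)}\,\E\int_{S_\ep}\varphi\big(g(0)+\ip{y}{h(0)}\big)p(y)\,dy
\longrightarrow p(0)\E\{\varphi(g(0))D(H)\}.
\]
When $\E D(H)>0$ this is weak convergence of the conditional law of $f(0)$, and it gives \eqref{Eq:formula} at every $u$ that is not an atom of $g(0)$.

Finally, suppose that $\Var f(t)=v$ near $0$. Then $v>0$ by ({\bf A}2). Differentiating twice gives $\Cov(f(0),\nabla f(0))=0$ and $\Cov(f(0),\nabla^2f(0))=-\La$. Thus $g(0)=f(0)$ has no atom, and $H=H'-g(0)\La/v$ with $H'$ independent of $g(0)$. Hence $H$ is negative definite with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:counter}]
Let first $N=2$. Choose $k_1\ge1$ and $k_{n+1}\ge(n+1)^3k_n$ so large that $\sum_n(n!)^2/\psi(k_n)<\infty$. Put $a_n=n!/k_n$, so that $a_{n+1}\le a_n/(n+1)^2$. With independent standard normal variables $Z_0,\dots,Z_3,\alpha_n,\beta_n$, define
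\begin{gather*}
A(s)=Z_0\cos s+Z_2\sin s,\qquad B(s)=Z_1\cos s+Z_3\sin s,\\
Y_n(s)=\frac{a_n}{k_n}(\alpha_n\cos k_ns+\beta_n\sin k_ns),\qquad Y=\sum_{n\ge1}Y_n,\\
f(t,s)=A(s)\cos t+B(s)\sin t+Y(s).
\end{gather*}
This field is stationary and $C^1$, and it satisfies ({\bf A}2). Its spectral measure has mass $1/4$ at each of $(\pm1,\pm1)$ and mass $(n!)^2/(2k_n^4)$ at each of $(0,\pm k_n)$, so the moment condition holds. Write $A+iB=\rho e^{i\theta}$, so that $f=\rho(s)\cos(t-\theta(s))+Y(s)$. Where $\rho>0$, the point $(t,s)$ is a local maximum if and only if $t=\theta(s)$ modulo $2\pi$ and $s$ is a local maximum of $\rho+Y$.

We compare two sequences of windows:
\begin{align*}
\text{(I)}\quad&\ep=\sqrt n/k_n,&&r=a_n,&&c_n=\textstyle\sum_{j<n}Y_j'(0);\\
\text{(II)}\quad&\ep=1/(\sqrt n\,k_n),&&r=a_n/\sqrt n,&&c_n=\textstyle\sum_{j\le n}Y_j'(0).
\end{align*}
In both cases $r\to0$, $\ep/r\to0$ and $c_n\to Y'(0)$. Let $R_j=(\alpha_j^2+\beta_j^2)^{1/2}$. The bounds $|Y_j'|\le a_jR_j$, $|Y_j''|\le j!R_j$ and $|Y_n'''|\le n!k_nR_n$ give, uniformly in $|w|\le1/2$ and with an error of order $n^{-1/2}$ in every $L^q(\Omega)$,
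\begin{equation}\label{Eq:Yexp}
\frac{Y'(\ep w)-c_n}{r}\approx
\begin{cases}\beta_n\cos(\sqrt n\,w)-\alpha_n\sin(\sqrt n\,w)&\text{in case (I)},\\ -\alpha_nw&\text{in case (II)}.\end{cases}
\end{equation}
Substitute $Z_1=\ep x$ and $Z_2=ry-c_n$. Given $(Z_0,Z_3,Y)$, let $S_n$ be the set of $(x,y)$ for which $\M_\ep$ occurs. Then
\begin{equation}\label{Eq:subst}
\P\{\M_\ep\mid Z_0,Z_3,Y\}=\ep r\iint_{S_n}\phi(\ep x)\phi(ry-c_n)\,dx\,dy.
\end{equation}
If $f$ has a critical point in the window, then
\[
|Z_1|\le C\ep(|Z_0|+|Z_2|+|Z_3|),\qquad |Z_2+c_n|\le C\ep\sum_{i=0}^3|Z_i|+\sup_{|s|\le\ep/2}|Y'(s)-c_n|.
\]
For large $n$, it follows that $S_n$ lies in a ball about the origin of radius $C(|Z_0|+|Z_3|+|c_n|+r^{-1}\sup|Y'-c_n|)$. By \eqref{Eq:Yexp} this radius is bounded in $L^4$. It therefore suffices to find the limiting shape of $S_n$ in probability, for each fixed $(x,y)$.

If $Z_0<0$, then $\theta$ is close to $\pi$ and eventually $\M_\ep$ does not occur. If $Z_0>0$, then uniformly in $|w|\le1/2$ and in probability,
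\[
\frac{\theta(\ep w)}{\ep}=\frac{x+Z_3w}{Z_0}+o(1),\qquad \frac{(\rho+Y)'(\ep w)}{r}=y+\frac{Y'(\ep w)-c_n}{r}+o(1),
\]
where we used $\rho'(\ep w)=Z_2+O(\ep)$. The statements that follow hold outside events of probability $o(1)$.

In case (I), $\rho+Y$ has no critical point in the window if $|y|>R_n$. If $|y|<R_n$, it has a local maximum in every $w$-interval of fixed positive length. So $S_n$ can be replaced by $\{|y|<R_n,\ |x|<(Z_0+|Z_3|)/2\}$, whose area is $2R_n(Z_0+|Z_3|)$.

In case (II), every critical point of $\rho+Y$ in the window has $w=y/\alpha_n+o(1)$. Conversely, suppose that $|y|<|\alpha_n|/2$. The derivative of $P=\rho+\sum_{j\le n}Y_j$ has the same expansion, so it vanishes at some $s_*=\ep(y/\alpha_n+o(1))$. Consider the interval $[s_*,s_*+4\pi/k_{n+1}]$, whose length is $o(\ep)$. On it $|P''|=O(n!)$, and hence $|P'|+|\sum_{j>n+1}Y_j'|=O(a_{n+1}/n)$, in probability. On the same interval $Y_{n+1}'$ passes from $a_{n+1}R_{n+1}$ to $-a_{n+1}R_{n+1}$. Thus $\rho+Y$ has a local maximum there. So $S_n$ can be replaced by $\{|y|<|\alpha_n|/2,\ |x+Z_3y/\alpha_n|<Z_0/2\}$, whose area is $|\alpha_n|Z_0$.

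The integrand in \eqref{Eq:subst} tends to $\phi(0)\phi(Y'(0))$. The variables $Z_0,Z_3,Y(0),Y'(0)$ are independent, and $(\alpha_n,\beta_n)$ is asymptotically independent of them. Since $f(0)=Z_0+Y(0)$, the limits of $\P\{f(0)>u\mid\M_\ep\}$ along the two sequences are
\[
F_{\rm I}(u)=\frac{\E\{(Z_0+|Z_3|)Q_u(Z_0)\mid Z_0>0\}}{\E\{Z_0+|Z_3|\mid Z_0>0\}},\qquad
F_{\rm II}(u)=\frac{\E\{Z_0Q_u(Z_0)\mid Z_0>0\}}{\E\{Z_0\mid Z_0>0\}},
\]
where $Q_u(z)=\P\{z+Y(0)>u\}$. Now $F_{\rm I}(u)$ is a proper convex combination of $F_{\rm II}(u)$ and $\E\{Q_u(Z_0)\mid Z_0>0\}$. The latter is smaller than $F_{\rm II}(u)$, because $Q_u$ is strictly increasing. Hence $F_{\rm I}(u)<F_{\rm II}(u)$ for all $u$.

For $N>2$, add an independent process with covariance $\cos(\cdot)$ in each of the remaining coordinates. The event $\M_\ep$ factorizes over the cube. By Theorem \ref{Thm:main}, both limit laws are convolved with the same distribution, and the strict inequality persists. Finally, divide the field by its standard deviation.
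\end{proof}

\subsection{Proofs for Section \ref{Sec:rough}}
We identify the Gaussian space of a stationary field with the Hermitian functions in $L^2(\mu)$, through $f(t)\leftrightarrow e^{i\ip{\la}{t}}$. For a real even function $v\in L^2(\mu)$, let $Y_v$ be the corresponding variable and let
\[
k_v(t)=\Cov(f(t),Y_v)=\int v(\la)\cos\ip{\la}{t}\,\mu(d\la).
\]
The variable $Y_v$ is independent of the gradient at $0$ of any spectral component of $f$ on a ball or a shell. We also put
\[
q(K)=\Big(\int_{|\la|\le K}|\la|^4\mu(d\la)\Big)^{1/2}.
\]

The one-dimensional case rests on a deterministic inequality. For a continuous function $\Psi$ on a compact interval $I$, let $\osc\Psi=\max\Psi-\min\Psi$ and
\[
\Down(\Psi)=\{y:\ \Psi(s)>y>\Psi(t)\text{ for some }s<t\text{ in }I\}.
\]

\begin{lemma}\label{Lem:down}
If $G$ is continuous and nondecreasing on $I$, then
\[
\Vol(\Down(\Psi+G))\le\Vol(\Down(\Psi))+\osc G.
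\]
\end{lemma}
\begin{proof}
The functions $\Psi^+(t)=\max_{s\le t}\Psi(s)$ and $\Psi^-(t)=\min_{s\ge t}\Psi(s)$ are continuous and nondecreasing, and $\Psi^-\le\Psi\le\Psi^+$. Let $O_i$ be the components of the set $\{\Psi^-<\Psi^+\}$. The set $J_i=\bigcup_{t\in O_i}(\Psi^-(t),\Psi^+(t))$ is an interval contained in $\Down(\Psi)$, and its closure contains $\Psi(O_i)$. Two components are separated by a point where $\Psi^-=\Psi^+$, so the $J_i$ are disjoint. Therefore $\sum_i\osc_{O_i}\Psi\le\Vol(\Down(\Psi))$.

If $s<t$ and $(\Psi+G)(s)>(\Psi+G)(t)$, then $\Psi(s)>\Psi(t)$, so $[s,t]$ lies in one component $O_i$. Hence $\Down(\Psi+G)\subset\bigcup_i(\Psi+G)(O_i)$. Since $\sum_i\osc_{O_i}G\le\osc G$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:line}]
If $\P(\M_\ep)=1$ for all $\ep$, there is nothing to prove. Otherwise we claim that $f$ is $C^1$. A continuous function with no local maximum in an interval is monotone on a subinterval. So $f$ is, say, nondecreasing on some fixed interval with positive probability. By Fubini's theorem it is differentiable at some fixed point with positive probability, which forces $m_2<\infty$. A separable version of the mean-square derivative $f'$ is then bounded below on that interval with positive probability. By Belyaev (1961), a separable mean-square continuous stationary Gaussian process is either almost surely continuous, or almost surely unbounded above and below on every interval. Hence $f'$ is continuous, as claimed.

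Choose $K$ with $q(K)>0$, and use \eqref{Eq:slopes} with $\xi$ the derivative at $0$ of the spectral component of $f$ on $[-K,K]$. Then $h$ is smooth and odd, $h'(0)=1$ and $g(0)=f(0)$. Put $\Psi=g'/h'$ on the closure of $U_\ep$. The derivative of $g+yh$ is $h'(\Psi+y)$. Hence $-S_\ep$ equals $\Down(\Psi)$, except for the countably many values that $\Psi$ takes on a whole interval. Since $p$ is even and Lipschitz, and $\Psi(0)=g'(0)$,
\begin{equation}\label{Eq:w}
|\P\{\M_\ep\mid g\}-w_\ep(g)|\le C(\osc\Psi)^2,\qquad w_\ep(g):=p(g'(0))\Vol(\Down(\Psi)).
\end{equation}

Let $\omega_\ep=\E\osc\Psi$, which tends to $0$. The increment $\Psi(t)-\Psi(0)$ differs from $(f'(t)-f'(0))/h'(t)$ by $O(t)$ in $L^2$. As $m_4=\infty$, Fatou's lemma shows that $\omega_\ep/\ep\to\infty$. Every level strictly between $\min\Psi$ and $\max\Psi$ is crossed downwards or upwards, so $w_\ep(g)+w_\ep(-g)\ge p(g'(0))\osc\Psi$. By the Paley--Zygmund inequality, $\P\{\osc\Psi\ge\omega_\ep/2\}\ge c$. The law of $g'(0)$ does not depend on $\ep$, so these facts give $\E w_\ep(g)\ge c\,\omega_\ep$. Therefore
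\[
L_\ep=w_\ep(g)/\E w_\ep(g)
\]
is bounded in $L^2$. By \eqref{Eq:w} it differs from $\P\{\M_\ep\mid g\}/\P(\M_\ep)$ by $o(1)$ in $L^1$.

For real even $v\in L^2(\mu)$, the Cameron--Martin formula gives
\[
\Gamma_\ep(v):=\E\{L_\ep\,\mathcal E(Y_v)\}=\E w_\ep(g+k_v)/\E w_\ep(g).
\]
The functions $\Gamma_\ep$ are equicontinuous in $v$, by the $L^2$ bound. Suppose that $v,\tilde v$ have compact support and that $k=k_v-k_{\tilde v}$ satisfies $k''(0)>0$. For small $\ep$, the function $k'/h'$ is increasing on $U_\ep$, vanishes at $0$ and has oscillation $O(\ep)$. Lemma \ref{Lem:down} gives $w_\ep(g+k_v)\le w_\ep(g+k_{\tilde v})+C\ep$, and so
\begin{equation}\label{Eq:order}
\limsup_{\ep\to0}\,[\Gamma_\ep(v)-\Gamma_\ep(\tilde v)]\le0.
\end{equation}
The function $v_n=-\la^2\one_{\{|\la|\le n\}}/q(n)^2$ has $k_{v_n}''(0)=1$ and norm $1/q(n)\to0$. Hence any pair of real even functions can be approximated in $L^2(\mu)$ by a pair to which \eqref{Eq:order} applies. By equicontinuity, \eqref{Eq:order} holds for all pairs, so $\Gamma_\ep(v)\to\Gamma_\ep(0)=1$ for every $v$. Taking $v$ equal to a constant $x$ yields $\E\{L_\ep e^{xf(0)}\}\to e^{x^2/2}$ for all $x\in\R$. This proves the theorem.
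\end{proof}

In higher dimensions we show that $f(0)$ is almost independent of the increments of $f$ in a small window (Lemma \ref{Lem:germ}). Because $\M_\ep$ can be a rare event, we must also show that conditioning on it does not amplify the remaining dependence (Lemma \ref{Lem:UI}). This requires a lower bound on $\P(\M_\ep)$ of the correct order, which comes from the next lemma. Put
\[
\ell_j=(9/8)^j,\qquad k_j=e^{\ell_j}.
\]

\begin{lemma}\label{Lem:key}
Let $N\ge2$ and $a\in(0,1)$. There are $j_0$ and $c_0>0$, depending only on $N$ and $a$, with the following property. Let $f$ be an isotropic stationary field with $m_{2a}<\infty$ whose spectral measure is carried by $\{|\la|>k_{j_0}\}$, and put $s_j^2=N^{-1}\int_{k_j<|\la|\le k_{j+1}}|\la|^2\mu(d\la)$. If $\varphi$ is a deterministic $C^2$ function with
\[
b:=\sup_{B(0,1)}(|\nabla\varphi|+\|\nabla^2\varphi\|)<c_0\sum_{j\ge j_0}\sqrt{\ell_j}\,s_j,
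\]
where the sum may be infinite, then $\varphi+f$ has a local maximum in $B(0,1)$ with probability at least $c_0$.
\end{lemma}
\begin{proof}
We apply the second moment method with exponential weights. The constants are fixed in the order $M,\beta,j_0,c_0$, with $M$ large, $\beta$ small, $j_0$ large and $c_0$ small. Let $f_j$ be the spectral component of $f$ on $\{k_j<|\la|\le k_{j+1}\}$. Indices with $s_j=0$ are omitted from sums.

\emph{Step 1: choice of scales.} Let $\rho_J=\sum_{j_0\le j\le J}\sqrt{\ell_j}s_j$ and $\pi_J=\prod_{i=1}^J(1-2^{-i})\ge1/4$. Take $J_1$ with $b<c_0\rho_{J_1}$. Let $J\in[j_0,J_1]$ maximize $\rho_J\pi_J$, and write $\rho=\rho_J$. Then $b<4c_0\rho$. For $j_0\le j\le J$ we have $\rho_{j-1}\pi_{j-1}\le\rho\pi_j$, that is,
\begin{equation}\label{Eq:tail}
\rho-\rho_{j-1}\ge2^{-j}\rho.
\end{equation}
For large $j_0$ it follows that $s_J\ge k_J^{-1/16}\rho$. Hence $q(k_{J+1})\ge k_J^{15/16}\rho$, while $q(k_{J-1})\le\sqrt N\,k_J^{8/9}\rho\le q(k_{J+1})/2$.

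Since $m_{2a}<\infty$, the upper semicontinuous function $K^{a-2}q(K)$ tends to zero at infinity. Let $K$ maximize it on $[k_{J+1},\infty)$, and put
\[
r=1/K,\qquad\delta=rq(K),\qquad\delta_0=\rho k_J^{-1/4}.
\]
Then $\delta\ge q(k_{J+1})/k_{J+1}\ge\delta_0\ge\rho r$.

Let $V=\sum_{j\le J}\nabla f_j$ and $\Theta_\tau(t)=f(\tau+t)-f(\tau)-\ip{V(\tau)}{t}$. By the choice of $K$, for $\kappa\ge k_{J+1}$,
\[
\mu\{\kappa<|\la|\le2\kappa\}\le\kappa^{-4}q(2\kappa)^2\le C(\kappa r)^{-2a}(r\delta)^2.
\]
We sum over dyadic shells, and use Taylor's formula for the frequencies below $k_{J+1}$. For $|t|,|t'|\le r$ this gives $\Var(\Theta_\tau(t)-\Theta_\tau(t'))\le C(r\delta)^2(|t-t'|/r)^{2a}$. By Dudley's bound, there is $C_1=C_1(N,a)$ such that
\begin{equation}\label{Eq:Theta}
\Big\|\sup_{|t|\le r}|\Theta_\tau(t)|\Big\|_{L^2}\le C_1r\delta.
\end{equation}
For $|\tau|\le1/2$, define the event
\[
G_\tau=\{|V(\tau)+\nabla\varphi(\tau)|\le\delta_0\}\cap\{\Theta_\tau(t)<-2r\delta\text{ for all }|t|=r\}.
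\]
Since $br^2\le\rho r^2\le r\delta$, on $G_\tau$ the function $\varphi+f$ is larger at $\tau$ than on $\partial B(\tau,r)$. So it has a local maximum in $B(0,1)$.

\emph{Step 2: the weights.} Let $Z(\tau)$ be the unit-variance variable corresponding to a positive multiple of $e^{i\ip{\la}{\tau}}|\la|^2\one_{\{k_{J-1}<|\la|\le K\}}$. It is independent of $V(\tau)$. Isotropy, the bound $q(k_{J-1})\le q(K)/2$, and the inequality $1-\cos x\ge x^2/3$ on $[-1,1]$ give
\begin{equation}\label{Eq:bump}
\Cov(\Theta_\tau(t),Z(\tau))\le-r\delta/(4N),\qquad|t|=r.
\end{equation}
With $M=4N(4C_1+3)$ and $e\in\R^N$, $|e|\le1$, put
\[
Y(\tau,e)=\beta\sum_{j\le J}\frac{\sqrt{\ell_j}}{s_j}\ip{e}{\nabla f_j(\tau)}+M(1+\beta\sqrt{\ell_J})Z(\tau),
\]
\[
\mathcal Z=\int_{|\tau|\le1/2}\int_{|e|\le1}\one_{G_\tau}\,\mathcal E(Y(\tau,e))\,de\,d\tau.
\]
It suffices to show that $(\E\mathcal Z)^2\ge c\,\E\mathcal Z^2>0$, since then $\P\{\mathcal Z>0\}\ge c$.

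\emph{Step 3: first moment.} Under $\Q_{Y(\tau,e)}$, the vector $V(\tau)$ is shifted by $\beta\rho e$. The first term of $Y(\tau,e)$ has variance at most $9\beta^2\ell_J$. So by \eqref{Eq:Theta} and \eqref{Eq:bump}, the shift of $\Theta_\tau(t)$ is at most $-(4C_1+3)r\delta$ for $|t|=r$.

Each coordinate of $V(\tau)$ has variance $\sum_{j\le J}s_j^2\le\rho^2/\ell_{j_0}$. Thus, for large $j_0$, the event
\[
\{|V(\tau)|\le\beta\rho/4\}\cap\Big\{\sup_{|t|\le r}|\Theta_\tau(t)|\le4C_1r\delta\Big\}
\]
has $\P$-probability at least $1/2$. We may also assume that $b$ and $\delta_0$ are at most $\beta\rho/4$. On this event, the shifted variables satisfy the conditions of $G_\tau$ for all $e$ in a ball of radius $\delta_0/(\beta\rho)$, and this ball lies in the unit ball. By Fubini's theorem,
\begin{equation}\label{Eq:first}
\E\mathcal Z\ge c(\delta_0/\rho)^N.
\end{equation}

\emph{Step 4: second moment.} Let $d=|\tau-\tau'|\le1$, $Y=Y(\tau,e)$ and $Y'=Y(\tau',e')$. The integrand of $\E\mathcal Z^2$ is $e^{\Cov(Y,Y')}\Q_{Y+Y'}(G_\tau\cap G_{\tau'})$. For a polynomial $P$ of degree at most two, the standard estimate for Bessel functions and $N\ge2$ give
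\[
\Big|\int_{\mathbb S^{N-1}}P(\theta)e^{i\ip{\theta}{x}}d\theta\Big|\le C(1+|x|)^{-1/2}\max_{\mathbb S^{N-1}}|P|.
\]
Applying this on each sphere $\{|\la|=\kappa\}$, we obtain
\begin{align*}
\Cov(Y,Y')&\le C\beta^2\sum_j\frac{\ell_j}{(1+k_jd)^{1/2}}+CM^2\frac{1+\beta^2\ell_J}{(1+k_{J-1}d)^{1/2}}\\
&\le CM^2\big(1+\beta^2\log(2/d)\big),
\end{align*}
with $C$ depending only on $N$. For the last inequality, split the sum according to whether $k_j\le4d^{-2}$. We fix $\beta$ so small that $e^{\Cov(Y,Y')}\le Cd^{-1/2}$.

Under $\Q_{Y+Y'}$, the pair $(V(\tau),V(\tau'))$ is shifted by $\beta(\rho e+\Gamma e',\,\Gamma e+\rho e')$ plus a vector that does not depend on $(e,e')$. Here
\[
\Gamma=\sum_{j\le J}\frac{\sqrt{\ell_j}}{s_j}\Cov(\nabla f_j(\tau),\nabla f_j(\tau'))
\]
is a symmetric matrix. Its $j$th term has norm at most $\sqrt{\ell_j}s_j$, and at most half of that if $k_jd\ge C_2$, for a suitable $C_2=C_2(N)$. Put $I=\iint\Q_{Y+Y'}(G_\tau\cap G_{\tau'})\,de\,de'$. To bound $I$, we keep only the two conditions on $V$ and integrate in $(e,e')$ first.

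Suppose that $k_Jd\ge C_2$, and let $j\ge j_0$ be the least index with $k_jd\ge C_2$. Either $j=j_0$ or $k_{j-1}<C_2/d$, so $2^j\le Cd^{-1/8}$. By \eqref{Eq:tail}, $\rho-\|\Gamma\|\ge2^{-j-1}\rho\ge c\rho d^{1/8}$. The linear map giving the shift therefore has determinant at least $(c\rho d^{1/8})^{2N}$, and
\begin{equation}\label{Eq:I}
I\le C(\delta_0/\rho)^{2N}d^{-N/4}.
\end{equation}
If $k_Jd<C_2$, we use only the condition on $V(\tau)$. This gives $I\le C(\delta_0/\rho)^N=C(\delta_0/\rho)^{2N}k_J^{N/4}$, so \eqref{Eq:I} holds again. Since $N/4+1/2<N$, integration over $\tau$ and $\tau'$ yields $\E\mathcal Z^2\le C(\delta_0/\rho)^{2N}$. Together with \eqref{Eq:first}, this completes the proof.
\end{proof}

\begin{lemma}\label{Lem:UI}
Let $N\ge2$ and let $f$ be a non-constant isotropic stationary field with $m_{2a}<\infty$ for some $a\in(0,1)$. Put
\[
\sigma=\ep\,q(k_{j_0}/\ep),\qquad
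\rho=\sum_{j\ge j_0}\Big(\frac{\ell_j}{N}\int_{k_j<\ep|\la|\le k_{j+1}}|\la|^2\mu(d\la)\Big)^{1/2},\qquad R=\min(1,\sigma+\rho).
\]
There are $c,C>0$ such that $cR^N\le\P(\M_\ep)\le CR^N$ for all small $\ep$. Moreover, let $Y$ belong to the Gaussian space of $f$, and assume that $Y$ is independent of $\nabla f(0)$ in case $m_2<\infty$. Then
\begin{equation}\label{Eq:UI}
\P\{|Y|>x\mid\M_\ep\}\le C\,\P\{|Y|>x\}^{1/2},\qquad x>0.
\end{equation}
\end{lemma}
\begin{proof}
Let $K=k_{j_0}/\ep$, and write $f=f^{\rm lo}+f^{\rm hi}$ for the spectral components on $\{|\la|\le K\}$ and on its complement. We apply Lemma \ref{Lem:key} to $\ep^{-1}f^{\rm hi}(\ep\,\cdot)$, conditionally on $\varphi=\ep^{-1}f^{\rm lo}(\ep\,\cdot)$. The sum in that lemma is then $\rho$. If $\rho=\infty$, we get $\P(\M_\ep)\ge c_0$, and all the claims follow.

Assume that $\rho<\infty$, so that $m_2<\infty$. By Dudley's bound, a stationary field of variance $v^2$ with spectrum in $\{|\la|\le\kappa\}$ has expected supremum at most $Cv\sqrt{\log(2+\kappa r)}$ on a ball of radius $r$. Apply this to $\nabla^2f^{\rm lo}$ and to the gradient of each band of $f^{\rm hi}$. We find that $f$ is $C^1$, and that
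\begin{equation}\label{Eq:sups}
\E\sup_{U_\ep}\ep\|\nabla^2f^{\rm lo}\|\le C_3\sigma,\qquad\E\sup_{U_\ep}|\nabla f-\nabla f(0)|\le C(\sigma+\rho).
\end{equation}
Take $\xi=\nabla f(0)$ in \eqref{Eq:slopes}. Now $h$ is $C^1$, with $h(0)=0$ and Jacobian $I_N$ at $0$. Since $\nabla g(t)=\E\{\nabla f(t)-\nabla f(0)\mid g\}$, we have $\E\sup_{U_\ep}|\nabla g|\le C(\sigma+\rho)$. For small $\ep$, every $y\in S_\ep$ satisfies $|y|\le2\sup_{U_\ep}|\nabla g|$. Hence
\[
\|\P\{\M_\ep\mid g\}\|_{L^2}\le CR^N.
\]
This gives the upper bound. As $Y$ is a function of $g$, \eqref{Eq:UI} will follow from the lower bound and the Cauchy--Schwarz inequality. For the lower bound, fix a large constant $C_4$ and consider two cases.

Suppose that $\rho\ge C_4\sigma$. The variances of $\partial_if^{\rm lo}(0)$ are at most $m_2$. By \eqref{Eq:sups} and the Khatri--\v{S}id\'ak inequality, the event
\[
\Big\{\max_i|\partial_if^{\rm lo}(0)|\le\frac{c_0\rho}{2N}\Big\}\cap\Big\{\sup_{U_\ep}\ep\|\nabla^2f^{\rm lo}\|\le2C_3\sigma\Big\}
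\]
has probability at least $c\min(1,\rho)^N$. On this event $b\le c_0\rho/2+4C_3\sigma<c_0\rho$, provided that $C_4$ is large. Lemma \ref{Lem:key} gives $\P(\M_\ep)\ge cR^N$.

Suppose that $\rho<C_4\sigma$. Let $r=1/K$ and $v=|\la|^2\one_{\{|\la|\le K\}}/q(K)$, which has norm one. As in \eqref{Eq:bump}, $k_v(t)-k_v(0)\le-cr\sigma$ for $|t|=r$. Consider the event
\[
G=\{g(t)-g(0)<-2r\sigma\text{ for all }|t|=r\}.
\]
Since $\E\sup_{U_\ep}|\nabla g|\le C\sigma$, there is a constant $M$ for which $\Q_{MY_v}(G)\ge1/2$. By the Cauchy--Schwarz inequality, $\P(G)\ge e^{-M^2}/4$. On $G$ we have $B(0,\sigma)\subset S_\ep$, because $|h(t)|\le2|t|$ near $0$. Thus $\P(\M_\ep)\ge c\min(1,\sigma)^N\ge cR^N$.
\end{proof}

Let $\HH_\ep$ be the closed linear span of $\{f(t)-f(0):|t|\le r_0\ep\}$. Let $X_\ep$ be the orthogonal projection of $f(0)$ on $\HH_\ep$, and put $\eta_\ep^2=\Var X_\ep$. The proof of part (i) below is the classical argument identifying the germ field of a stationary process with the span of its derivatives [cf.\ Tutubalin and Freidlin (1962), Levinson and McKean (1964) and Piterbarg (1986)].

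\begin{lemma}\label{Lem:germ}
Let $f$ be a unit-variance stationary field satisfying $({\bf A}3)$.

{\rm(i)} If $f$ is isotropic and $m_4=\infty$, then $\eta_\ep\to0$.

{\rm(ii)} If $\gamma<N+4$, then $\eta_\ep=O(\ep^c)$ for some $c>0$.
\end{lemma}
\begin{proof}
Note that $\gamma>N$, since $\mu$ is finite. For a finitely supported signed measure $\nu$ on $B(0,1)$, the variable $Y^\nu=\int f\,d\nu$ corresponds to $\hat\nu(\la)=\int e^{i\ip{\la}{t}}\nu(dt)$. We claim that
\begin{equation}\label{Eq:sobolev}
\|\nu\|^2_{H^{-\gamma/2}}=\int|\hat\nu(\la)|^2(1+|\la|^2)^{-\gamma/2}d\la\le C\Var Y^\nu.
\end{equation}
Otherwise there are measures $\nu_n$ of norm one for which, by ({\bf A}3), the part of the integral over $\{|\la|>K_0\}$ tends to zero. The entire functions $\hat\nu_n$ are locally bounded. Every limit of them vanishes on $\{\la\in\R^N:|\la|>K_0\}$, and hence identically. So the rest of the integral also tends to zero, a contradiction.

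(i) As $\ep\to0$, $X_\ep$ converges to the projection of $f(0)$ on $\HH_0=\bigcap_\ep\HH_\ep$. Let $Y\in\HH_0$. For each small $\ep$, it is a limit of variables $Y^{\nu_n}$, where $\nu_n$ has total mass zero and is supported in $\{|t|\le r_0\ep\}$. By \eqref{Eq:sobolev}, the $\nu_n$ converge in $H^{-\gamma/2}$ to a distribution that does not depend on $\ep$. This distribution is supported at the origin. Thus $Y$ corresponds to a polynomial $P\in L^2(\mu)$ with $P(0)=0$.

If $P$ had degree at least two, the average of $|P|^2$ over a large sphere of radius $\kappa$ would be at least $c\kappa^4$. By isotropy, this would contradict $m_4=\infty$. So $P$ is linear, and $\Cov(f(0),Y)=\int P\,d\mu=0$.

(ii) Let $\nu$ have total mass zero and support in $\{|t|\le r_0\ep\}$. Fix $\chi\in C_c^\infty$ equal to one on $\{|t|\le r_0\}$. For $|\la|\le1/\ep$, scaling shows that the function $\chi(t/\ep)(\cos\ip{\la}{t}-1)$ has $H^{\gamma/2}$ norm at most $C|\la|^2\ep^\vartheta$, where $\vartheta=(N+4-\gamma)/2\in(0,2)$. Its integral against $\nu$ is ${\rm Re}\,\hat\nu(\la)$. Splitting $\Cov(f(0),Y^\nu)=\int{\rm Re}\,\hat\nu\,d\mu$ at $|\la|=K\le1/\ep$ and using \eqref{Eq:sobolev}, we obtain
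\[
\eta_\ep\le CK^2\ep^\vartheta+\mu\{|\la|>K\}^{1/2}\le C(K^2\ep^\vartheta+K^{-a}).
\]
Take $K=\ep^{-\vartheta/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:rough}]
The event $\M_\ep$ depends only on the variables in $\HH_\ep$. So, given $\M_\ep$, the variable $f(0)$ is the sum of $X_\ep$ and an independent $N(0,1-\eta_\ep^2)$ variable. By Lemma \ref{Lem:germ}, $\eta_\ep\to0$. It remains to show that $\P\{|X_\ep|>x\mid\M_\ep\}\to0$ for every $x>0$.

Suppose that $f$ is isotropic. If $m_2<\infty$, the coordinates of $\nabla f(0)$ lie in $\HH_\ep$ and are orthogonal to $f(0)$, so they are orthogonal to $X_\ep$. Hence \eqref{Eq:UI} applies to $X_\ep$ in all cases, and it gives the claim.

Suppose that $\gamma<N+4$. By ({\bf A}3), the covariance function $k_1(t)=\Cov(f(t),f(0))$ is less than one for $t\ne0$. For large $M$, the field $f+Mk_1$ therefore has a local maximum in $B(0,1)$ with positive probability. By the Cameron--Martin formula, so does $f$. The unit ball is covered by $O(\ep^{-N})$ translates of $U_\ep$, so stationarity gives $\P(\M_\ep)\ge c\ep^N$. By Lemma \ref{Lem:germ}(ii),
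\[
\P\{|X_\ep|>x\mid\M_\ep\}\le C\ep^{-N}\exp\big(-x^2/(2\eta_\ep^2)\big)\longrightarrow0.\qedhere
\]
\end{proof}

\end{document}
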